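# The endpoint $L^p$ shift theorem for the fractional Laplacian in Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega$ be a bounded Lipschitz domain. We prove that the solution operator of the Dirichlet problem for $(-\Delta)^s$ maps $B^{-s+1/p}_{p,1}(\Omega)$ into $B^{s+1/p}_{p,\infty}(\mathbb R^d)$ for all $1\le p\le p_0$, where $p_0>2$. This was known for $p=2$. The target space is optimal in every Lipschitz domain. We also characterize, for each domain, the Sobolev and Besov spaces between which $(-\Delta)^s$ is an isomorphism. The main new tool is a Hopf lemma in logarithmic mean.

## 1. Introduction

Let $d\ge2$, $0<s<1$, $L=(-\Delta)^s$, and let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain. After a dilation, $\operatorname{diam}\Omega<1$. We study
$$Lu=f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^d\setminus\overline\Omega. \tag{1.1}$$
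Let $G(x,y)$ be the Green function, extended by zero, and put $Gf=\int_\Omega G(\cdot,y)f(y)\,dy$.

If $X^\sigma$ is a Besov space $B^\sigma_{p,q}$ or a Bessel potential space $H^\sigma_p$ on $\mathbb R^d$, then $\widetilde X^\sigma(\Omega)$ is the subspace of elements supported in $\overline\Omega$, and $X^\sigma(\Omega)$ is the space of restrictions to $\Omega$.

### Known results

Borthagaray and Nochetto [BN], building on Savaré [Sa], proved that $f\in L^2$ implies $u\in B^{s+\min\{s,1/2\}}_{2,\infty}$, with an $\varepsilon$-loss when $s=1/2$. For $s>1/2$ they also proved
$$\|u\|_{B^{s+1/2}_{2,\infty}}\le C\|f\|_{B^{-s+1/2}_{2,1}(\Omega)}. \tag{1.2}$$
Borthagaray, Li and Nochetto [BLN] extended (1.2) to all $s$.

Colombo, Fernández-Real and Ros-Oton [CFR] proved two-sided $L^2$ estimates for $G(\cdot,x_0)/\operatorname{dist}(\cdot,\partial\Omega)^s$, uniformly on surfaces parallel to $\partial\Omega$. They deduced a Dahlberg theorem. Their gain of integrability beyond $2$ concerns weighted solid averages, not individual surfaces.

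Ma and Yang [MY] proved $\|u\|_{W^{\sigma,p}}\le C\|f\|_{L^q(\Omega)}$ for $q>1$ and
$$s\le\sigma<\min\{2s,s+\tfrac12\},\qquad 1<p<\frac{1+2(s-\beta)}{\sigma-\beta},\qquad \frac1p\ge\frac1q-\frac{2s-\sigma}d. \tag{1.3}$$
Here $\beta\in(0,s)$ is a boundary Hölder exponent of $\Omega$. They also gave counterexamples showing that the resulting range common to all Lipschitz domains is optimal.

Full $L^p$ shift theorems are known for smooth domains (Grubb [Gr]) and for the Laplacian in Lipschitz domains (Jerison and Kenig [JK]).

### New results

**Theorem A.** There is $p_0=p_0(d,s,\Omega)>2$ with the following property. If $1\le p\le p_0$ and $f\in B^{-s+1/p}_{p,1}(\Omega)$, then (1.1) has a unique solution $u\in\widetilde B^{s+1/p}_{p,\infty}(\Omega)$, and
$$\|u\|_{B^{s+1/p}_{p,\infty}}\le C\|f\|_{B^{-s+1/p}_{p,1}(\Omega)}. \tag{1.4}$$
The target space is optimal in every $\Omega$: if $0\le f\in L^\infty(\Omega)$ and $f\ne0$, then $Gf\notin B^{s+1/p}_{p,q}$ for all $1\le p\le\infty$ and $1\le q<\infty$.

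To describe all other exponents, put $\delta(x)=\operatorname{dist}(x,\Omega^c)$ and $S_h=\{x\in\Omega:\delta(x)\le h\}$. Fix $x_0\in\Omega$ and set
$$\phi=\min\{G(\cdot,x_0),1\},\qquad \phi_r(x)=\sup_{B(x,r)}\phi .$$
We say that $M(p,\lambda)$ holds if there is $C$ such that
$$\|\phi\|_{L^p(B(\xi,r)\cap S_h)}\le C\,r^{d/p}(h/r)^\lambda\,\phi_r(\xi)\qquad(\xi\in\partial\Omega,\ 0<h\le r\le1).$$
Let $\lambda(p)=\sup\{\lambda: M(p,\lambda)\text{ holds}\}$ and $\kappa=\min\{d,2s+1\}$.

**Theorem B.** Let $\sigma\in\mathbb R$.

**(a)** Let $1\le p\le\infty$. The estimate
$$\|Gf\|_{B^\sigma_{p,\infty}}\le C\|f\|_{B^{\sigma-2s}_{p,1}}\qquad(f\in C_b^\infty(\mathbb R^d)) \tag{1.5}$$
holds if and only if $M(p,\sigma)$ and $M(p',2s-\sigma)$ both hold.

**(b)** Let $1<p,q<\infty$, and let $X^\sigma=H^\sigma_p$ or $B^\sigma_{p,q}$. Then $L:\widetilde X^\sigma(\Omega)\to X^{\sigma-2s}(\Omega)$ is an isomorphism if and only if
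$$\sigma\in I_p:=\big(2s-\lambda(p'),\ \lambda(p)\big).$$

**(c)** The exponent $\lambda(p)$ is a concave function of $1/p\in[0,1]$. It satisfies $\lambda(p)\le s+1/p$, with equality for $p\le p_0$. For $p>2$, it satisfies $\lambda(p)>s+\frac12+\kappa(\frac1p-\frac12)$.

**Corollary.** Let $\tau=\frac1p-\frac12$. The map in (b) is an isomorphism for every bounded Lipschitz domain if and only if
$$|\sigma-s-\tau|<\tfrac12\quad\text{and}\quad|\sigma-s-\kappa\tau|\le\tfrac12 .$$
Moreover, (1.4) cannot hold for all Lipschitz domains with one fixed $p>2$.

For example, the full gain $f\in L^p(\Omega)\Rightarrow u\in H^{2s}_p(\mathbb R^d)$ holds in all Lipschitz domains for $1<p<1/s$ if $s\ge\frac12$, and for $1<p\le1+\frac1{2s}$ if $s<\frac12$. These ranges are sharp.

For $p>2$, the second condition in (1.3) reads $\sigma<\beta+\frac2p(s+\frac12-\beta)$. By (c) and $\lambda(\infty)\ge\beta$, this bound is strictly smaller than $\lambda(p)$. Theorem B therefore relaxes that condition, removes the first condition in (1.3), and replaces $L^q$ by the optimal data space. The "only if" part and the last sentence of the Corollary use the examples of [MY]. No other proof below relies on [BN], [BLN], [CFR] or [MY].

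The passage beyond $p=2$ rests on the next theorem. A *chart* at $\xi\in\partial\Omega$ is a system of orthonormal coordinates centred at $\xi$ in which $\Omega$ agrees, in a ball of fixed radius, with $\{x_d>\psi(x')\}$. Here $\psi$ is $\Lambda$-Lipschitz and $\psi(0)=0$.

**Theorem C.** There are $p_0>2$ and $r_*>0$ such that, in a chart at any $\xi\in\partial\Omega$, the functions $w_h(z)=h^{-s}\phi(z,\psi(z)+h)$ satisfy
$$\Big(\operatorname*{avg}_{|z|<r}w_h^p\Big)^{1/p}\simeq r^{-s}\phi_r(\xi)\qquad(0<h\le r\le r_*,\ 0<p\le p_0).$$

Thus $w_h^2$ is locally an $A_\infty$ weight, uniformly in $h$. The case $p=2$ is due to [CFR]. To apply Gehring's lemma one also needs a lower bound for some $p<2$. For the Laplacian this is immediate, since the integral of the normal derivative of the Green function is harmonic measure. For $s<1$, harmonic measure does not charge $\partial\Omega$, and that argument is unavailable. Section 3 supplies the lower bound.

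## 2. Standard tools

Implicit constants may depend on $d,s,\Omega$ and the exponents.

**Interior estimates.** Put
$$T_\rho v(x)=\int\frac{\rho^{2s}|v(y)|}{(\rho+|x-y|)^{d+2s}}\,dy .$$
The operators $T_\rho$ are uniformly bounded on $L^p$, $1\le p\le\infty$, and are dominated by the Hardy–Littlewood maximal operator $\mathcal M$. We have $T_\rho v(x)\simeq T_\rho v(y)$ if $|x-y|\lesssim\rho$, and $T_\rho T_rv\lesssim T_\rho v$ if $r\le\rho$.

If $u\ge0$ on $\mathbb R^d$ is $s$-harmonic in $B(x,\rho)$, then Harnack's inequality states that
$$u\simeq T_\rho u(x)\quad\text{on }B(x,\rho/2). \tag{2.1}$$
If $Lv=F$ in $B(x,\rho)$ and $F$ is smooth, then
$$\sum_{n\le2}\rho^n|\nabla^nv(x)|\lesssim T_\rho v(x)+\rho^{2s}\sum_{n\le2}\rho^n\sup_{B(x,\rho)}|\nabla^nF|. \tag{2.2}$$
Both follow from the Poisson formula for balls; see [FR]. For (2.2), first subtract the Riesz potential of a cutoff of $F$.

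**Boundary estimates** (Bogdan [Bo], Jakubowski [Ja]). The boundary Harnack principle says the following. Suppose that $u,v\ge0$ are $s$-harmonic in $\Omega\cap B(\xi,2r)$ and vanish continuously on $B(\xi,2r)\setminus\Omega$, with $\xi\in\partial\Omega$ and $r$ small. Then $u(x)v(y)\lesssim u(y)v(x)$ for $x,y\in\Omega\cap B(\xi,r)$.

Near $\partial\Omega$ we have $\phi=G(\cdot,x_0)$. Boundary Hölder decay says that $\lambda(\infty)>0$. The Carleson and Harnack estimates give
$$\phi_r(x)\simeq\phi(A)\qquad\text{if }x\in\overline\Omega,\quad |A-x|\lesssim r\simeq\delta(A). \tag{2.3}$$
In particular, when $\delta(x)\lesssim r$, the quantity $\phi_r(x)$ changes by a bounded factor if $r$ is doubled or $x$ is moved by $O(r)$ in $\overline\Omega$. Finally,
$$G(x,y)\simeq\frac{\phi(x)}{\phi_R(x)}\,\frac{\phi(y)}{\phi_R(y)}\,|x-y|^{2s-d},\qquad R=\max\{\delta(x),\delta(y),|x-y|\}. \tag{2.4}$$
Condition $M(p,\lambda)$ is trivial for $\lambda\le0$. By covering, it need only be checked for small $r$ and small $h/r$.

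**Function spaces** (see [Ry], [Tr]). The map $L:X^\sigma\to X^{\sigma-2s}$ is bounded. If $p,q<\infty$, then $C_c^\infty(\Omega)$ is dense in $\widetilde X^\sigma(\Omega)$, and likewise for $\mathbb R^d\setminus\overline\Omega$. If $1<p,q<\infty$, then $\widetilde X^\sigma(\Omega)$ and $X^\sigma(\Omega)$ are complex interpolation scales in $\sigma$. They are dual to each other under $(\sigma,p,q)\mapsto(-\sigma,p',q')$.

We also need the following bound for $\sigma>0$ and $u\in\widetilde B^\sigma_{p,q}(\Omega)$:
$$\big\|\big(2^{j\sigma}\|u\|_{L^p(S_{2^{-j}})}\big)_{j\ge0}\big\|_{\ell^q}\lesssim\|u\|_{B^\sigma_{p,q}}. \tag{2.5}$$
To see it, fix an integer $N>\sigma$. In a chart, if $x\in S_h$ and $h$ is small, the points $x-iChe_d$, $1\le i\le N$, lie outside $\overline\Omega$. Hence $|u(x)|$ is the modulus of an $N$-th difference of $u$ with step $-Che_d$. The characterization of Besov spaces by differences gives (2.5).

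## 3. A logarithmic Hopf lemma

Fix a nonzero $\zeta\in C_c^\infty(\{z\in\mathbb R^{d-1}:|z|<1\})$ with $0\le\zeta\le1$.

**Theorem 3.1.** Let $\psi$ be $\Lambda$-Lipschitz with $\psi(0)=0$, and let $D=\{x_d>\psi(x')\}$. Let $u\ge0$ on $\mathbb R^d$ be positive and $s$-harmonic in $D\cap B(0,4\Lambda+6)$. Then
$$\int\zeta(z)^2\log\frac{u(z,\psi(z)+h)}{h^s\,u(e_d)}\,dz\ge-C(d,s,\Lambda,\zeta)\qquad(0<h\le1).$$

The proof uses Moser's logarithmic test function together with an explicit flow from scale $h$ to scale $1$. The coordinates are a variant of the Nečas–Dahlberg–Kenig–Stein change of variables; compare [DFM] in higher codimension. The integration by parts in Step 2 is in the spirit of [KP].

*Proof.* By (2.1) we may assume $h<1/4$.

**Step 1: coordinates.** For a function $k$ on $\mathbb R^{d-1}$ write $k_r=r^{1-d}k(\cdot/r)$. Let $\varepsilon=1/(4\Lambda+4)$. Choose an even $\eta\in C_c^\infty(\{|z|<\varepsilon\})$ with
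$$\eta\ge0,\qquad \int\eta=1,\qquad \|r\partial_r\eta_r\|_{L^1}\le\varepsilon.$$
For instance, take $\eta=N^{-1}\int_{\varepsilon e^{-N}}^{\varepsilon}\eta^0_t\,dt/t$, with $\eta^0$ a standard mollifier and $N=2/\varepsilon$. Put
$$\Psi(z,r)=\eta_r*\psi(z),\qquad P=\nabla_z\Psi,\qquad b=\sqrt{1+|P|^2},\qquad Q=P/b .$$
Then $|\Psi-\psi|\le r/4$ and
$$|P|\le\Lambda,\qquad|\partial_r\Psi|\le\tfrac14,\qquad|r\partial_rP|\le\tfrac14. \tag{3.1}$$
Define
$$\Xi(z,r,\theta)=(z,\ \Psi+br\cos\theta,\ r\sin\theta)=(x,y)\in\mathbb R^d\times\mathbb R .$$
Its Jacobian is $rJ$, where
$$J=b+\partial_r\Psi\cos\theta+r\partial_rb\cos^2\theta\ge\tfrac12 .$$

For fixed $z$, the curves $r=\text{const}$ are ellipses that wind once around $(\psi(z),0)$ at distance $\simeq r$. So the map in $(r,\theta)$ is a proper local diffeomorphism of degree one between punctured planes, and hence a diffeomorphism. Thus $(z,r,\theta)$ are smooth coordinates on $\mathbb R^{d+1}\setminus(\partial D\times\{0\})$. The set $\{y>0\}$ is $\{0<\theta<\pi\}$, and $D\times\{0\}$ is $\{\theta=0\}$.

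Choose a smooth $\chi(r)$ supported in $[h,1]$, equal to $1$ on $[2h,\frac12]$, monotone on the two remaining intervals, and with $r|\chi'|\lesssim1$. Put $\Theta=\zeta(z)\chi(r)$. Uniformly in $h$,
$$r|\nabla_{z,r}\Theta|\lesssim1,\qquad\iint|\nabla_{z,r}\Theta|\,dz\,dr\lesssim1. \tag{3.2}$$

**Step 2: a cancellation.** Let $a(z,r)$ be the vector with components
$$r^{|\gamma|+n-1}\partial_z^\gamma\partial_r^n\Psi,\qquad 1\le|\gamma|+n\le3,\quad(|\gamma|,n)\ne(1,0).$$
Each component has the form $r^{-1}k_r*\psi$ with $k\in C_c^\infty$. It vanishes when $\psi$ is affine, because $\eta$ is even. So the moments of $k$ of orders $0$ and $1$ vanish, and $k=\sum\partial_i\partial_jK^{ij}$ with $K^{ij}\in C_c^\infty$.

Consequently, each component of $a$ is a finite sum of terms $r\partial_{z_i}V$, where $V=K_r*\partial_j\psi$ and $K\in C_c^\infty$. All such $V$, including the components of $P$, satisfy
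$$r|\nabla_{z,r}V|\lesssim1,\qquad\int_0^1\!\!\int_{|z|<1}|\nabla_{z,r}V|^2\,r\,dz\,dr\lesssim1. \tag{3.3}$$
The second bound follows from Plancherel's theorem, since $r\nabla_{z,r}V$ is the convolution of the bounded function $\partial_j\psi$ with a dilated $C_c^\infty$ kernel of mean zero.

Hence $(P,a)$ stays in a compact convex set $\mathcal K$, defined by (3.1) and a bound $|a|\le C$. We claim that for every smooth $H$ on $\mathcal K$, uniformly in $h$,
$$\Big|\iint\Theta^2\,\big[H(P,a)-H(P,0)\big]\,\frac{dz\,dr}r\Big|\lesssim1. \tag{3.4}$$
Expand $H$ in $a$. The remainder is $O(|a|^2)$ and is controlled by (3.3). The linear part is a sum of integrals $\iint A\,\partial_{z_i}V\,dz\,dr$, with $A=\Theta^2F(P)$ and $F$ smooth. Since $\iint\partial_r(rA)\,\partial_{z_i}V=\iint\partial_{z_i}(rA)\,\partial_rV$, we have
$$\iint A\,\partial_{z_i}V\,dz\,dr=\iint\big(\partial_{z_i}A\,\partial_rV-\partial_rA\,\partial_{z_i}V\big)\,r\,dz\,dr .$$
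As $|\nabla A|\lesssim|\nabla\Theta|+\Theta|\nabla P|$, this is bounded by (3.2), (3.3) and Cauchy–Schwarz. This proves (3.4).

**Step 3: a variational inequality.** Let
$$U(x,y)=c\int\frac{y^{2s}\,u(\tilde x)}{(|x-\tilde x|^2+y^2)^{d/2+s}}\,d\tilde x$$
be the Caffarelli–Silvestre extension [CS], and put $\ell=\log U$. Then $\operatorname{div}(y^{1-2s}\nabla U)=0$ for $y>0$. As $y\to0$, we have $U\to u$ and $y^{1-2s}\partial_yU\to0$, locally uniformly where $u$ is $s$-harmonic. Testing the equation with $\omega^2/U$ gives
$$\int_{y>0} y^{1-2s}\omega^2|\nabla\ell|^2=2\int_{y>0} y^{1-2s}\omega\,\nabla\omega\cdot\nabla\ell. \tag{3.5}$$
Here $\omega$ is any Lipschitz function whose support is compact and meets $\{y=0\}$ only in $D\cap B(0,4\Lambda+6)$.

Let $g(\theta)=c_s\sin^{1-2s}\theta\,\cos^{4s}(\theta/2)$, normalized by $\int_0^\pi g=1$. In terms of the Beta function,
$$\int_0^\pi\frac{g(\theta)}{\cos^2(\theta/2)}\,d\theta=\frac{\mathrm B(1-s,s)}{\mathrm B(1-s,1+s)}=\frac1s. \tag{3.6}$$
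We choose
$$m=\omega^2=c_s\,\Theta^2\,r^{2s-1}\cos^{4s}(\theta/2)\,J^{-1},$$
so that
$$d\mu:=y^{1-2s}m\,dx\,dy=\Theta^2g(\theta)\,r\,dz\,dr\,d\theta .$$

This $\omega$ is admissible in (3.5) by approximation. Cut it off in the region $\pi-\theta\lesssim t$ to obtain $\omega_t$. Since $g\simeq(\pi-\theta)^{1+2s}$ near $\pi$, we have $\nabla\omega_t\to\nabla\omega$ in $L^2(y^{1-2s})$ as $t\to0$. In that space (3.5) gives $\|\omega_t\nabla\ell\|\le2\|\nabla\omega_t\|$, so we can pass to the limit.

Thus $\int|\nabla\ell|^2d\mu=\int\nabla\log m\cdot\nabla\ell\,d\mu<\infty$. For every vector field $Y\in L^2(\mu)$ it follows that
$$\int Y\cdot\nabla\ell\,d\mu=\int\big[(Y+\nabla\log m)\cdot\nabla\ell-|\nabla\ell|^2\big]d\mu\le\frac14\int|Y+\nabla\log m|^2d\mu. \tag{3.7}$$

**Step 4: the left side of (3.7).** Define $Y$ on $\{\Theta>0\}$, in the coordinates $(z,r,\theta)$, by
$$r\Theta^2\,Y\cdot\nabla=\Theta^2\partial_r+\cos\theta\,\big[\operatorname{div}_z(r\Theta^2Q)\,\partial_r-\partial_r(r\Theta^2Q)\cdot\nabla_z\big].$$
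The field in brackets is compactly supported and divergence free in $(z,r)$. Integrating by parts for each fixed $\theta$ therefore gives
$$\int Y\cdot\nabla\ell\,d\mu=-\iiint\zeta^2\,(\chi^2)'\,\ell\,g\,dz\,dr\,d\theta .$$
The function $(\chi^2)'$ is a probability density on $[h,2h]$, and $-(\chi^2)'$ is one on $[\frac12,1]$. Comparing kernels and using (2.1), we find
$$U\gtrsim(\sin\theta)^{2s}\,u(e_d)\ \text{ for }\tfrac12\le r\le1,\qquad U\lesssim(\sin\theta)^{-d}\,u(z,\psi(z)+h)\ \text{ for }h\le r\le2h .$$
Since $g\log\sin\theta$ is integrable,
$$\int Y\cdot\nabla\ell\,d\mu\ge\int\zeta^2\log\frac{u(e_d)}{u(z,\psi(z)+h)}\,dz-C. \tag{3.8}$$

**Step 5: the right side of (3.7).** The matrix $E=(\partial_z\Xi,\ \partial_r\Xi,\ r^{-1}\partial_\theta\Xi)$ is a smooth function of $(P,a,\theta)\in\mathcal K\times[0,\pi]$, with determinant $J\ge\frac12$. We have
$$r\nabla\log m=E^{-T}(r\nabla_z,\ r\partial_r,\ \partial_\theta)\log m .$$
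Up to terms $O(r|\nabla_{z,r}\Theta|/\Theta)$, we also have
$$rY=E\,\big(-\cos\theta\,(Q+r\partial_rQ),\ \ 1+r\cos\theta\operatorname{div}_zQ,\ \ 0\big).$$
The quantities $r\nabla_{z,r}Q$, $r\nabla_{z,r}J$ and $\partial_\theta J$ are smooth functions of $(P,a,\theta)$. Hence
$$\Theta\, r(Y+\nabla\log m)=\Theta\,\big[A_0+\tan(\theta/2)A_1\big](P,a,\theta)+O(r|\nabla_{z,r}\Theta|),$$
where the functions $A_0,A_1$ are smooth on $\mathcal K\times[0,\pi]$ and do not depend on $\psi$. By (3.6),
$$H(P,a)=\frac14\int_0^\pi|A_0+\tan(\theta/2)A_1|^2\,g\,d\theta$$
is smooth on $\mathcal K$. By (3.2), the right side of (3.7) equals $\iint\Theta^2H(P,a)\,dz\,dr/r+O(1)$.

We compute $H(P,0)$ by taking $\psi(z)=P\cdot z$ and $\Theta=1$. Then $J$ is constant, and $(r,\theta)$ are Euclidean polar coordinates around $\partial D\times\{0\}$. The vectors $e_r=\nabla r$ and $e_\theta=r\nabla\theta$ are orthonormal, and $e_r\cdot\nabla=\partial_r-\cos\theta\,Q\cdot\nabla_z$. So
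$$rY=e_r,\qquad r\nabla\log m=(2s-1)e_r-2s\tan(\theta/2)\,e_\theta .$$
By (3.6), $H(P,0)=s^2\int_0^\pi g\cos^{-2}(\theta/2)\,d\theta=s$ for every $P$. Now (3.4) gives
$$\frac14\int|Y+\nabla\log m|^2d\mu\le s\log(1/h)\int\zeta^2\,dz+C .$$
Together with (3.7) and (3.8), this proves the theorem. ∎

## 4. Proofs of Theorem C and Theorem B(c)

The next lemma also follows from [CFR]. We give a short proof by energy comparison, in the spirit of [Sa] and [BN].

**Lemma 4.1.** $M(2,s+\frac12)$ holds.

*Proof.* Take a chart at $\xi$ and rescale the small radius $r$ to $1$. Let $N=6\Lambda+3$ and $A=Ne_d$. Put
$$W=\{|x'|<3,\ \psi(x')<x_d<2N\},\qquad W_t=A+(1-t)(W-A)\quad(0<t<1).$$
The Lipschitz bound gives $W_t\subset W\cap\{x_d>\psi(x')+3t\}$.

Let $v$ and $v_t$ solve (1.1) with $f=1$ in $W$ and $W_t$ respectively, and let $\mathcal E$ be the quadratic form of $L$. The weak formulations and scaling give
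$$\mathcal E(v-v_t)=\int v-\int v_t=\big(1-(1-t)^{d+2s}\big)\int v\lesssim t .$$
On $Z_t=W\cap\{x_d\le\psi(x')+3t\}$ we have $v_t=0$ and $\int_{W^c}|x-y|^{-d-2s}dy\gtrsim t^{-2s}$. Keeping only the part $Z_t\times W^c$ of the double integral defining $\mathcal E$ yields
$$\int_{Z_t}v^2\lesssim t^{1+2s}.$$

The function $v$ dominates the Green potential in $W$ of $1_{B(A,1)}$. This potential is $s$-harmonic in $\Omega\cap B(0,2)$, and it is $\gtrsim1$ at $e_d/2$ by (2.1). The boundary Harnack principle gives $\phi\lesssim\phi_1(\xi)\,v$ in $B(0,1)$. Taking $t\simeq h$ finishes the proof. ∎

**Proof of Theorem C.** Let $B'\subset\mathbb R^{d-1}$ be a ball in the chart with centre $z_0$ and small radius $\rho\ge h$. Put $\xi_0=(z_0,\psi(z_0))$. For every $p>0$,
$$\Big(\operatorname*{avg}_{B'}w_h^2\Big)^{1/2}\lesssim\rho^{-s}\phi_\rho(\xi_0)\lesssim\Big(\operatorname*{avg}_{B'}w_h^p\Big)^{1/p}. \tag{4.1}$$
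The first inequality follows from Lemma 4.1, since $w_t\simeq w_h$ for $h\le t\le2h$ by (2.3). The second follows from Theorem 3.1, applied to a rescaling of $G(\cdot,x_0)$, together with Jensen's inequality and (2.3).

On balls of radius less than $h$, the function $w_h$ is comparable to a constant. Hence $(\operatorname{avg}_{B'}w_h^2)^{1/2}\lesssim\operatorname{avg}_{B'}w_h$ on all small balls, uniformly in $h$. Gehring's lemma [Ge] gives $p_0>2$ such that, uniformly in $h$,
$$\Big(\operatorname*{avg}_{B'}w_h^{p_0}\Big)^{1/p_0}\lesssim\Big(\operatorname*{avg}_{2B'}w_h^2\Big)^{1/2}.$$
Now apply (4.1) and Hölder's inequality. ∎

**Proof of Theorem B(c).** Integrating Theorem C over the heights $0<t<Ch$ shows that
$$M(p,s+1/p)\ \text{ holds for }1\le p\le p_0. \tag{4.2}$$
Integrating the lower bound in (4.1) in the same way gives, for small $h$,
$$\|\phi\|_{L^p(S_h)}\gtrsim h^{s+1/p}\qquad(1\le p\le\infty). \tag{4.3}$$
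So $\lambda(p)\le s+1/p$, with equality for $p\le p_0$. Concavity follows from Hölder's inequality.

Let $x\in\Omega\cap B(\xi,r)$. Since $\phi\simeq\phi(x)$ on $B(x,\delta(x)/2)$, (4.2) gives
$$\phi(x)\lesssim(\delta(x)/r)^{s-(d-1)/p_0}\,\phi_r(\xi).$$
Together with $\lambda(\infty)>0$, this yields
$$\lambda(\infty)>\max\{0,\ s-\tfrac{d-1}2\}=s+\tfrac12-\tfrac\kappa2 .$$
Concavity between $p=2$ and $p=\infty$ gives the last assertion. ∎

Since $\kappa\le2s+1$, part (c) implies
$$\lambda(p)+\lambda(p')\ge s+1>2s\qquad(1\le p\le\infty). \tag{4.4}$$
In particular, $I_p$ is never empty.

## 5. From boundary decay to regularity

Put $r_j=2^{-j}$ and $\Omega_j=\{r_{j+1}<\delta\le r_j\}$. The layers with $j\ge0$ partition $\Omega$.

**Lemma 5.1.** Let $1\le p\le\infty$, and assume $M(p,\sigma)$ and $M(p',2s-\sigma)$. Then
$$\|1_{\Omega_j}G1_{\Omega_l}\|_{L^p\to L^p}\lesssim2^{-\varepsilon|j-l|}\,r_j^\sigma\, r_l^{2s-\sigma}$$
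with $\varepsilon=0$. If $\sigma\in I_p$, the bound holds with some $\varepsilon>0$.

*Proof.* By (4.4) we can choose $\nu\ge\sigma$ and $\nu'\ge2s-\sigma$ with $\nu+\nu'>2s$ such that $M(p,\nu)$ and $M(p',\nu')$ hold. If $\sigma\in I_p$, we can take $\nu>\sigma$ and $\nu'>2s-\sigma$. Let $R_0=\max\{r_j,r_l\}$.

The part of the kernel with $|x-y|\le R_0/8$ is present only if $|j-l|\le1$. Its norm is $\lesssim R_0^{2s}$, because $G\lesssim|x-y|^{2s-d}$. By (2.4), the rest of the kernel is at most a constant times
$$\sum_{R\text{ dyadic},\ R_0\le R\le1}R^{2s-d}\,\frac{\phi(x)}{\phi_R(x)}\,\frac{\phi(y)}{\phi_R(y)}\,1_{|x-y|\le R}.$$
On any cube $K$ of side $R$, the hypotheses and (2.3) give
$$\|\phi/\phi_R\|_{L^p(K\cap\Omega_j)}\lesssim R^{d/p}(r_j/R)^\nu,\qquad\|\phi/\phi_R\|_{L^{p'}(K\cap\Omega_l)}\lesssim R^{d/p'}(r_l/R)^{\nu'} .$$
Partition $\mathbb R^d$ into such cubes; only neighbouring cubes interact. By Hölder's inequality, the term with index $R$ has norm $\lesssim R^{2s}(r_j/R)^\nu(r_l/R)^{\nu'}$. Since $\nu+\nu'>2s$, the sum is dominated by the term $R=R_0$. This proves the claim with $\varepsilon=\min\{\nu-\sigma,\ \nu'-2s+\sigma\}$. ∎

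Call $f\in L^p(\mathbb R^d)$ *band-limited* if $\hat f$ has compact support.

**Proposition 5.2.** Let $1\le p,q\le\infty$, and let $f$ be band-limited.

1. If $M(p,\sigma)$ and $M(p',2s-\sigma)$ hold, then $\|Gf\|_{B^\sigma_{p,\infty}}\lesssim\|f\|_{B^{\sigma-2s}_{p,1}}$.
2. If $\sigma\in I_p$, then $\|Gf\|_{X^\sigma}\lesssim\|f\|_{X^{\sigma-2s}}$ for $X=B_{p,q}$, and also for $X=H_p$ when $1<p<\infty$.

*Proof.* Since $G$ is symmetric, each estimate is equivalent by duality to the one for $(p',q',2s-\sigma)$. The hypotheses are invariant under this substitution, so we may assume $\sigma\ge s$. By Theorem B(c), $\sigma\le s+1/p$. Hence
$$\gamma:=\min\{\sigma,\ 2s+1/p-\sigma,\ 2-\sigma\}>0 .$$

Let $N_k=\{cr_k<\delta\le r_k\}$, with $c\le\frac12$ so small that $|N_k\cap B(\xi,r_k)|\gtrsim r_k^d$ for all $\xi\in\partial\Omega$ and $k\ge0$. These sets have bounded overlap, and $\Omega_k\subset N_k$. On $B(\xi,2r_k)$ the function $T_{r_k}v$ is comparable to a constant, and $|S_h\cap B(\xi,2r_k)|\lesssim hr_k^{d-1}$. Therefore
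$$\|T_{r_k}v\|_{L^p(S_h)}\lesssim(h/r_k)^{1/p}\,\|T_{r_k}v\|_{L^p(N_k)}\qquad(h\le r_k). \tag{5.1}$$

**Step 1: splitting the data.** Let $f=\sum_{k\ge0}f_k$, with $f_k=\Delta_kf$, be the Littlewood–Paley decomposition. The sum is finite. Put $g_k=r_k^{2s-\sigma}|f_k|$. The norms of $f$ in $B^{\sigma-2s}_{p,q}$ and $H^{\sigma-2s}_p$ are equivalent to the norms of $(g_k)$ in $\ell^q(L^p)$ and $L^p(\ell^2)$.

Let $W_0=0$, and let $W_k=L^{-1}f_k$ on $\mathbb R^d$ for $k\ge1$. Then $W_k$ is $r_k^{2s}$ times the convolution of $f_k$ with a Schwartz kernel at scale $r_k$. So
$$|\nabla^nW_k|\lesssim r_k^{2s-n}\,T_{r_k}f_k\qquad(n\ge0). \tag{5.2}$$
Choose smooth cutoffs $\chi_k$ with $\chi_k=0$ on $\{\delta\le r_k\}$, $\chi_k=1$ on $\{\delta\ge2r_k\}$, and $|\nabla^n\chi_k|\lesssim r_k^{-n}$. Note that $\chi_0=0$. Put $F_k=f_k-L(\chi_kW_k)$. Since $\chi_kW_k\in C_c^\infty(\Omega)$,
$$Gf=\sum_k\chi_kW_k+v,\qquad v:=G\sum_kF_k .$$

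Let $x\in\Omega_l$ and $m=\min\{k,l\}$. We claim that
$$\sum_{n\le2}r_l^n\sup_{B(x,\delta(x)/2)}|\nabla^nF_k|\lesssim\Gamma_k(x):=(r_k/r_m)^{2s}\,T_{r_m}f_k(x). \tag{5.3}$$
For $k=0$ this is the bound $|\nabla^nf_0|\lesssim T_1f_0$. For $k\ge1$ we have $F_k=L((1-\chi_k)W_k)$, and there are two cases.

If $l\ge k-4$, apply the elementary bound
$$|LV(y)|\lesssim r^{2-2s}\sup_{B(y,r)}|\nabla^2V|+r^{-2s}\big(|V(y)|+T_rV(y)\big)$$
with $r=r_k$ and $V=\nabla^n((1-\chi_k)W_k)$. By (5.2), it gives $|\nabla^nF_k|\lesssim r_k^{-n}T_{r_k}f_k$, which implies (5.3).

If $l<k-4$, the ball in (5.3) lies at distance $\gtrsim r_l$ from the support of $1-\chi_k$. Differentiating the kernel of $L$ gives $|\nabla^nF_k|\lesssim r_l^{-n-2s}T_{r_l}W_k$ on that ball. Now (5.2) and $T_{r_l}T_{r_k}\lesssim T_{r_l}$ give (5.3).

**Step 2: the size of the new data.** Put $\Gamma=\sum_k\Gamma_k$ and $\alpha_l=r_l^{2s-\sigma}\|\Gamma\|_{L^p(\Omega_l)}$. On $\Omega_l$,
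$$r_l^{2s-\sigma}\Gamma_k=\begin{cases}(r_l/r_k)^{2s-\sigma}\,T_{r_k}g_k,&k\le l,\\ (r_k/r_l)^{\sigma}\,T_{r_l}g_k,&k>l.\end{cases}$$
By (5.1),
$$\alpha_l\lesssim\sum_{k\le l}2^{-\gamma(l-k)}\|T_{r_k}g_k\|_{L^p(N_k)}+\sum_{k>l}2^{-\gamma(k-l)}\|T_{r_l}g_k\|_{L^p(N_l)} .$$
Young's inequality for sequences now gives
$$\|\alpha\|_{\ell^q}\lesssim\|f\|_{B^{\sigma-2s}_{p,q}},\qquad\|\alpha\|_{\ell^p}\lesssim\big\|\mathcal M(\sup_kg_k)\big\|_{L^p}\lesssim\|f\|_{H^{\sigma-2s}_p}. \tag{5.4}$$
The second estimate is for $1<p<\infty$ and uses the bounded overlap of the sets $N_k$.

**Step 3: the size of $v$.** Put $\beta_j=r_j^{-\sigma}\|v\|_{L^p(\Omega_j)}$. Lemma 5.1 gives
$$\beta_j\lesssim\sum_l2^{-\varepsilon|j-l|}\alpha_l .$$
Put $v^*=|v|+\delta|\nabla v|+\delta^2|\nabla^2v|$ in $\Omega$. By (2.2) and (5.3), $v^*\lesssim T_{r_j}v+r_j^{2s}\Gamma$ on $\Omega_j$.

To bound $T_{r_j}v$, write $v=\sum_iv1_{\Omega_i}$. For $i\ge j-1$, use the $L^p$ boundedness of $T_{r_j}$. For $i\le j-2$, the layers $\Omega_i$ and $\Omega_j$ are $\gtrsim r_i$ apart, so on $\Omega_j$
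$$T_{r_j}(v1_{\Omega_i})\lesssim(r_j/r_i)^{2s}\,T_{r_i}(v1_{\Omega_i}).$$
Taking the $L^p(\Omega_j)$ norm gains a further factor $(r_j/r_i)^{1/p}$, by (5.1). Altogether,
$$\beta_j^*:=r_j^{-\sigma}\|v^*\|_{L^p(\Omega_j)}\lesssim\alpha_j+\sum_i2^{-\gamma|i-j|}\beta_i .$$
Hence
$$\|\beta^*\|_{\ell^\infty}\lesssim\|\alpha\|_{\ell^1}\ \text{ in case 1},\qquad\|\beta^*\|_{\ell^q}\lesssim\|\alpha\|_{\ell^q}\ \text{ for all $q$ in case 2}. \tag{5.5}$$

**Step 4: summation.** We have $Gf=\sum_{k\ge1}u_k$ in $L^1$, where $u_k=\chi_kW_k+(\chi_k-\chi_{k-1})v$. By (5.2),
$$U_k:=r_k^{-\sigma}\big(|u_k|+r_k^2|\nabla^2u_k|\big)\lesssim T_{r_k}g_k+r_k^{-\sigma}v^*\,1_{\Omega_{k-1}\cup\Omega_{k-2}} .$$
For $j>k$, the function $\Delta_ju_k$ is $r_j^2$ times the convolution of the Laplacian of $u_k$ with a Schwartz kernel at scale $r_j$. So $|\Delta_ju_k|\lesssim\min\{1,4^{k-j}\}\,r_k^\sigma\, T_{r_j}U_k$ for all $j,k$, and
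$$r_j^{-\sigma}|\Delta_jGf|\lesssim\sum_k2^{-\gamma|j-k|}\,T_{r_j}U_k .$$
Taking $\ell^q(L^p)$ norms gives
$$\|Gf\|_{B^\sigma_{p,q}}\lesssim\|f\|_{B^{\sigma-2s}_{p,q}}+\|\beta^*\|_{\ell^q}.$$
For $1<p<\infty$, the Fefferman–Stein vector-valued maximal inequality and the disjointness of the layers give
$$\|Gf\|_{H^\sigma_p}\lesssim\|(U_k)\|_{L^p(\ell^2)}\lesssim\|f\|_{H^{\sigma-2s}_p}+\|\beta^*\|_{\ell^p}.$$
Now (5.4) and (5.5) finish the proof. ∎

## 6. Proofs of the main results

When the data space is $H_p^{\sigma-2s}$, or $B_{p,q}^{\sigma-2s}$ with $q<\infty$, Littlewood–Paley partial sums converge in norm. So Proposition 5.2 extends $G$ to the whole data space. The extension agrees with the Green integral on $C_b^\infty$, where the partial sums also converge uniformly. By continuity, $Gf$ is supported in $\overline\Omega$ and $LGf=f$ in $\Omega$. Data given only on $\Omega$ are first extended to $\mathbb R^d$.

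**Lemma 6.1 (uniqueness).** Let $1\le p<\infty$ and $\sigma>2s-\lambda(p')$. If $u\in\widetilde B^\sigma_{p,\infty}(\Omega)$ and $Lu=0$ in $\Omega$, then $u=0$.

*Proof.* Choose $\sigma_0\in I_p$ with $\sigma_0<\sigma$. Then $u\in\widetilde B^{\sigma_0}_{p,2}(\Omega)$, and $G:B^{\sigma_0-2s}_{p,2}\to B^{\sigma_0}_{p,2}$ is bounded. The operator $GL$ is the identity on $C_c^\infty(\Omega)$, so $GLu=u$ by density.

On the other hand, $Lu$ is supported in $\Omega^c$. It is therefore a limit in $B^{\sigma_0-2s}_{p,2}$ of functions in $C_c^\infty(\mathbb R^d\setminus\overline\Omega)$. Since $G$ annihilates these functions, $GLu=0$. ∎

**Proof of Theorem A.** Let $p\le p_0$ and $\sigma=s+1/p=\lambda(p)$. Condition $M(p,\sigma)$ is (4.2). By (4.4), $2s-\sigma<\lambda(p')$, so $M(p',2s-\sigma)$ also holds. Proposition 5.2 gives existence and (1.4), and Lemma 6.1 gives uniqueness.

By (2.4), $G(x,y)\gtrsim\phi(x)\phi(y)$. So if $f\ge0$ and $f\neq0$, then $Gf\ge c\,\phi$ with $c>0$. By (4.3) and (2.5), $Gf\notin B^{s+1/p}_{p,q}$ for $q<\infty$. ∎

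**Proof of Theorem B(a).** Sufficiency is Proposition 5.2. For necessity, by duality it suffices to deduce $M(p,\sigma)$ from (1.5), and we may assume $\sigma>0$.

Fix $\xi$ and $r$. Let $\vartheta\ge0$ be a standard bump of height one, supported in a ball of radius $\simeq r$ inside $B(\xi,r)\setminus\overline\Omega$. Put $f=-L\vartheta$. Then
$$\|f\|_{B^{\sigma-2s}_{p,1}}\lesssim\|\vartheta\|_{B^\sigma_{p,1}}\lesssim r^{d/p-\sigma}.$$
Moreover, $f\ge0$ in $\Omega$, and $f\gtrsim r^{-2s}$ in $\Omega\cap B(\xi,r)$.

Integrate (2.4) in $y$ over a ball of radius $\simeq r$ in $\Omega\cap B(\xi,r)$ on which $\delta\simeq r$. This gives $Gf\gtrsim\phi/\phi_r(\xi)$ in $B(\xi,r)$. By (2.5) and (1.5),
$$\|\phi\|_{L^p(B(\xi,r)\cap S_h)}\lesssim\phi_r(\xi)\,h^\sigma\|Gf\|_{B^\sigma_{p,\infty}}\lesssim r^{d/p}(h/r)^\sigma\phi_r(\xi).$$
This is $M(p,\sigma)$. ∎

**Proof of Theorem B(b).** Let $\Sigma$ be the set of $\sigma$ for which $L$ is an isomorphism. Proposition 5.2 and Lemma 6.1 give $I_p\subset\Sigma$. Šneĭberg's theorem [Sn] states that invertibility is an open condition along complex interpolation scales. So $\Sigma$ is open.

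Suppose that $\sigma\in\Sigma$ and $\sigma>\lambda(p)$. Let $f\in C_b^\infty\cap B^{\sigma-2s}_{p,1}$. Both $Gf$ and the solution in $\widetilde X^\sigma(\Omega)$ belong to $\widetilde X^{\sigma_0}(\Omega)$ for $\sigma_0\in I_p$. They coincide by Lemma 6.1. Since $B^t_{p,1}\subset X^t\subset B^t_{p,\infty}$, estimate (1.5) follows. Part (a) then gives $\sigma\le\lambda(p)$, a contradiction.

As $\Sigma$ is open, every $\sigma\in\Sigma$ satisfies $\sigma<\lambda(p)$. The adjoint of $L$ is the same operator with indices $(p',q',2s-\sigma)$. Hence also $2s-\sigma<\lambda(p')$. ∎

**Proof of the Corollary.** By Theorem B(b) and (c), the characterization follows once we show that
$$\inf_\Omega\lambda(p)=s+\tfrac12+\kappa\big(\tfrac1p-\tfrac12\big)\qquad(2<p<\infty). \tag{6.1}$$
The infimum is not attained, by (c). This accounts for the non-strict inequality in the statement.

Let $\bar p=2\kappa/(\kappa-1)$. We use [MY, Theorem 1.9] with differentiability order $s$: for every $p_1>\bar p$ there is a bounded Lipschitz domain in which $G1\notin W^{s,p_1}=B^s_{p_1,p_1}$. For that domain, Proposition 5.2 forces $\lambda(p_1)\le s$.

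The function
$$e(1/p)=\lambda(p)-s-\tfrac12-\kappa\big(\tfrac1p-\tfrac12\big)$$
is nonnegative and concave on $[0,\frac12]$, and $e(1/p_1)\le\kappa(1/\bar p-1/p_1)$. Any nonnegative concave function on $[0,\frac12]$ satisfies $\sup e\le e(t)/(2\min\{t,\frac12-t\})$ for $0<t<\frac12$. Letting $p_1\downarrow\bar p$ proves (6.1).

Finally, fix $p>2$. Since $\kappa>1$, (6.1) gives a domain with $\lambda(p)<s+1/p$. In that domain (1.4) fails, by Theorem B(a). ∎
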